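\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\bdy}{\partial}
\newcommand{\Lk}{\mathrm{Lk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the Thurston norm of links in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K30}

\begin{document}

\begin{abstract}
The Thurston ball of an $n$-component link in the 3-sphere is a symmetric rational polyhedron in $\RR^n$. We use rod packings to study which polyhedra arise. We show that every symmetric rational polytope arises, up to linear equivalence, exactly when $n\leq 2$. We also determine all possible decompositions into Thurston cones for Brunnian links.
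\end{abstract}

\maketitle

\section{Introduction}

The Thurston norm of a 3-manifold records the least complexity of a surface dual to each first cohomology class~\cite{Thurston}. Its unit ball is a centrally symmetric rational polyhedron. For the exterior of an $n$-component link in $\SS^3$, the meridians give coordinates, and the ball lies in $\RR^n$. Link Floer homology determines the ball of any given link~\cite{OS}, but it does not tell us which balls exist.

Thurston showed that every symmetric lattice polygon whose vertices are congruent modulo two is the dual ball of some 3-manifold~\cite[Theorem~6]{Thurston}. Sane realised a family of polytopes in even dimensions~\cite{Sane}, and Cigna characterised the norms of graph manifolds~\cite{CignaGraph}. These constructions do not take place in $\SS^3$. In~\cite{CignaBridge}, Cigna points out that Thurston's examples are not link complements, and records as open the problem of which polyhedra are Thurston balls of links. He proves that the ball of a 2-bridge link has at most eight vertices, and that balls of two-component links can have arbitrarily many.

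We approach this problem through \emph{rods}, which are straight closed curves in a torus. Hui and Purcell~\cite{HP} study rods in $\TT^3$ by identifying the complement of the three standard rods with that of the Borromean rings, octahedron by octahedron. They then read off linking numbers in $\SS^3$ from intersections of rods with flat tori. We use the same dictionary to compute Thurston norms, and to move norms built from rods into $\SS^3$.

For two components, all of Thurston's polygons occur once they are doubled.

\begin{named}{Theorem~\ref{Thm:Two}}
Let $P$ be a symmetric polygon whose vertices lie in $\ZZ^2$ and are congruent modulo two. After a change of basis of $\ZZ^2$, the polygon $2P$ is the dual Thurston ball of a two-component link in $\SS^3$.
\end{named}

Thus every symmetric rational polygon is the ball of a link, up to scale and change of basis. With more components this fails, even if we allow all linear maps.

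\begin{named}{Theorem~\ref{Thm:Not}}
For each $n\geq 3$, there is a symmetric rational polytope in $\RR^n$ that is not linearly equivalent to the Thurston ball of any link in $\SS^3$. For $n\neq 4$, the unit ball of $\max(|t_1|,\dots,|t_n|,|t_1+t_2|)$ is an example.
\end{named}

On the other hand, links come arbitrarily close to every shape. A link is \emph{Brunnian} if it is nontrivial and all its proper sublinks are trivial. The \emph{Thurston cones} are the cones over the facets of the ball. Write $|\phi|_1=\sum|\phi_i|$.

\begin{named}{Theorem~\ref{Thm:Brunnian}}
Let $n\geq 3$, and let $N$ be a norm on $\RR^n$ whose unit ball $Q$ is a rational polytope.
\begin{enumerate}
\item There are positive integers $k_0$ and $m$ such that $kN+m|\cdot|_1$ is the Thurston norm of a Brunnian link for every positive multiple $k$ of $k_0$.
\item The cones over the facets of $Q$ are the Thurston cones of a Brunnian link if and only if each facet of $Q$ lies in a closed coordinate orthant.
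\end{enumerate}
\end{named}

Letting $k$ grow, we find that every symmetric convex body in $\RR^n$ is a limit of rescaled Thurston balls of links. We do not obtain a full list of the balls of links with three or more components, and we do not know whether doubling is needed in Theorem~\ref{Thm:Two}. The links we build are satellites.

Several ingredients have earlier sources. Lifting curves from a surface to a circle bundle is Thurston's method, extended by Sane using the intersection norms of Cossarini and Dehornoy~\cite{CD}. Our two-octahedron block is the one used by Costantino and D.~Thurston~\cite{CT}. Lemma~\ref{Lem:Graph} is in the spirit of the design of surface tensions by periodic lattice systems~\cite{BK}. Lemma~\ref{Lem:Band} is an elementary relative of the superadditivity of genus under band sum~\cite{GabaiBand, Scharlemann}, and Lemma~\ref{Lem:Pattern} describes a tree clasper~\cite{Habiro}. The effect of Dehn filling on the norm, which drives Lemma~\ref{Lem:Corner}, is studied in~\cite{Gabai, BT, Miller}.

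\subsection{Organization}
Section~\ref{Sec:Prelim} collects facts on the norm and the standard rods. Theorem~\ref{Thm:Not} is proved in Section~\ref{Sec:Not}. In Section~\ref{Sec:Scaffold} we show how to absorb auxiliary components into a link. This is applied to two components in Section~\ref{Sec:Two}, and to Brunnian links in Section~\ref{Sec:Brunnian}.

\section{Preliminaries}\label{Sec:Prelim}

Manifolds and links are oriented. The exterior of $L=L_1\cup\dots\cup L_n\subset\SS^3$ is $E(L)$. Its $i$-th boundary torus is $T_i$, with meridian $\mu_i$ and longitude $\lambda_i$. A class $\phi\in H^1(E(L);\RR)$ has coordinates $\phi_i=\phi(\mu_i)$, and
\[ \phi(\lambda_i)=\sum_{j\neq i}\Lk(L_i,L_j)\,\phi_j. \]
If $n\geq2$ and $L$ is non-split, then $E(L)$ is irreducible with incompressible boundary.

\subsection{The Thurston norm}
Let $M$ be a compact 3-manifold whose boundary consists of tori. For a surface $S$, let $\chi_-(S)$ be the sum of $\max(0,-\chi)$ over its components. For integral $\phi$, the norm $x_M(\phi)$ is the least value of $\chi_-$ on an embedded surface dual to $\phi$. We write $x_L$ for $x_{E(L)}$.

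By~\cite{Thurston}, $x_M$ extends to a seminorm, and $x_M(\phi)=\max_{u\in P}\phi(u)$ for a polytope $P\subset H_1(M;\RR)$ with integral vertices, the \emph{dual ball}. So $x_M$ is linear near $\phi$ exactly when the maximum is attained at a single vertex. Fibres of fibrations over the circle are norm-minimising. If $M$ is Seifert fibred, with regular fibre $h$ and base orbifold of Euler characteristic $\chi<0$, then $x_M(\phi)=|\chi\,\phi(h)|$; see~\cite[Section~2]{CignaGraph}.

Call a norm-minimising surface \emph{tight} if it has no sphere or disc components, and its boundary curves on each torus are essential and coherently oriented. A tight surface misses every boundary torus on which its class vanishes. If $M$ is irreducible with incompressible boundary, each integral class has an incompressible tight surface.

\begin{theorem}[{\cite[Proposition~3.5]{EN}}]\label{Thm:Add}
If an irreducible $M$ is cut along disjoint incompressible tori into pieces $M_s$, then $x_M(\phi)=\sum_s x_{M_s}(\phi|_{M_s})$.
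\end{theorem}

The norm is also additive under connected sum.

\begin{theorem}[{Gabai \cite[Corollary~2.4]{Gabai}}]\label{Thm:Gabai}
Suppose $M$ has hyperbolic interior, and the integral class $\phi$ vanishes on a boundary torus $T$. Then the Dehn filling $M(s)$ satisfies $x_{M(s)}(\phi)=x_M(\phi)$ for all slopes $s$ on $T$, with at most one exception.
\end{theorem}

The exterior of the Whitehead link has norm $|\phi_1|+|\phi_2|$; see~\cite{Thurston}. Each component bounds a once-punctured torus missing the other, and some arc joining the two boundary tori misses this surface.

\subsection{The standard rods}
For $0<\epsilon<1/2$, place three rods in $\TT^3=\RR^3/\ZZ^3$ as
\[ R_x=\{y=\epsilon,\ z=-\epsilon\},\quad R_y=\{z=\epsilon,\ x=-\epsilon\},\quad R_z=\{x=\epsilon,\ y=-\epsilon\}. \]
Changing $\epsilon$ is an isotopy, and these rods are isotopic to the standard rods of~\cite{HP}. Let $\mathcal R$ be their exterior. By~\cite[Lemma~2.4 and Proposition~2.6]{HP}, $\mathcal R$ is the exterior of the Borromean rings. Meridians of the rods are longitudes of the rings, and translates of the rods are meridians of the rings. Write $(a,b,c)$ for the class $a\,dx+b\,dy+c\,dz$.

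If $a,b,c$ are nonzero integers, then $ax+by+cz$ fibres $\mathcal R$ over the circle. The fibre is a union of flat tori with $|a|+|b|+|c|$ punctures in total. By homogeneity and continuity, for all classes,
\begin{equation}\label{Eqn:Rods}
x_{\mathcal R}(a,b,c)=|a|+|b|+|c|.
\end{equation}

The tori $\{x=\epsilon\}$ and $\{y=-\epsilon\}$ meet $\mathcal R$ in disjoint pairs of pants $D_x$ and $D_y$. In $\SS^3$ these are discs spanning the first two rings, each punctured twice by the third. Cut $\mathcal R$ along them, and call the result the \emph{block} $\mathcal B$. It is a square times a circle, with the four corner circles and two horizontal arcs removed. Its boundary consists of four pairs of pants $F_1,\dots,F_4$, in cyclic order and co-oriented outwards, and a union $\mathcal A$ of six annuli.

In the decomposition of~\cite[Lemma~2.4]{HP}, $D_x$ and $D_y$ are made of the shaded faces. So $\mathcal B$ is the double of a truncated, checkerboard coloured octahedron along its four white faces. In particular $\mathcal B$ is a handlebody with a spine of two vertices and four edges, and each $F_i$ is homotopy equivalent to a subgraph with three of the edges. Hence each $F_i$ is incompressible, and the $F_i$ together carry $H_1(\mathcal B)$. Symmetries of the octahedron realise every permutation of the $F_i$.

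\begin{lemma}\label{Lem:Block}
Let $S$ be an oriented surface properly embedded in $\mathcal B$, with $\bdy S\subset\mathcal A$. Then $[S]=\sum a_i[F_i]$ in $H_2(\mathcal B,\mathcal A)$, for some integers with $\sum|a_i|\leq\chi_-(S)$.
\end{lemma}

\begin{proof}
Let $F=\bigcup F_i$. Since $H^1(\mathcal B)\to H^1(F)$ is injective, the group $H_2(\mathcal B,\mathcal A)\cong H^1(\mathcal B,F)$ is generated by the $[F_i]$, whose sum is zero. Write $[S]=\sum a_i[F_i]$. After a symmetry we may assume $a_1\geq a_2\geq a_3\geq a_4$, and after subtracting a constant we may assume $a_3=0$. Reglue $F_1$ to $F_3$ and $F_2$ to $F_4$. Then $S$ is a surface in $\mathcal R$ of class $(\pm(a_1-a_3),\pm(a_2-a_4),0)$. By~\eqref{Eqn:Rods}, $\chi_-(S)\geq a_1+a_2-a_4=\sum|a_i|$.
\end{proof}

\begin{lemma}\label{Lem:Pattern}
For each $r\geq1$ there are a link $B=B_1\cup\dots\cup B_r$ in a solid torus $V$, and a tree $\Theta_B$ in its exterior with one leaf on each boundary torus, such that the following hold.
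\begin{enumerate}
\item Each $B_i$ is null-homologous in $V$, and the exterior is irreducible with incompressible boundary.
\item The integral class that vanishes on $\bdy V$ and takes the values $\phi_i$ on the meridians of $B$ has norm $\sum|\phi_i|$. It has a tight surface missing $\Theta_B$, with no boundary on $B_i$ when $\phi_i=0$.
\item For each $i$, the components other than $B_i$ bound disjoint discs in $V$ missing $\Theta_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r=1$ use the Whitehead link. For $r\geq2$, consider links equipped with such a tree, and the following property.
\begin{quote}
$(*)$ For each component $C$, the other components bound disjoint discs that miss the tree, though they may meet $C$.
\end{quote}
In $\TT^3$, join the origin to the nearest point of each rod by a segment. This tripod misses $D_x$ and $D_y$. By cyclic symmetry, the Borromean rings with this tripod satisfy $(*)$.

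Suppose $\Lambda$ and $\Lambda'$ satisfy $(*)$. Splice them along components $A$ and $A'$, by gluing the exteriors with meridian and longitude exchanged and the two leaves matched. The result is again a link in $\SS^3$ satisfying $(*)$. Indeed, suppose $C$ comes from $\Lambda$. Take the discs for $\Lambda- C$, and let $\Delta$ be the one bounded by $A$. Take the discs for $\Lambda'-A'$, and replace each meridian disc in which they cross $A'$ by a parallel copy of $\Delta$. These, with the discs for $\Lambda-(A\cup C)$, are as required.

Splice $r-1$ copies of the Borromean rings in a chain. Let $V$ be the exterior of one component, and let $B$ consist of the others. Then (1) is clear and (3) follows from $(*)$. The class in (2) vanishes on the splicing tori, so its norm is given by Theorem~\ref{Thm:Add} and~\eqref{Eqn:Rods}. In each copy of $\mathcal R$ take the level set $ax+by+cz\equiv1/2$. For small $\epsilon$ it misses the tripod and any rod parallel to it.
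\end{proof}

\section{Polytopes that do not occur}\label{Sec:Not}

An \emph{odd relation} in a polytope is an equation $\sum a_su_s=0$ among its vertices, where the $a_s$ are integers with odd sum.

\begin{lemma}\label{Lem:Parity}
Suppose $x_L$ is a norm and its dual ball has an odd relation. Then $\sum_{j\neq i}\Lk(L_i,L_j)$ is odd for every $i$, and $n$ is even.
\end{lemma}

\begin{proof}
An integral class $\phi$ has a norm-minimising surface $S$ with essential boundary curves, all of whose components have $\chi<0$. Thus $x_L(\phi)\equiv|\bdy S|$ modulo two. The number of boundary curves on $T_i$ has the parity of $\gcd(\phi_i,\phi(\lambda_i))$, which is that of $\phi_i+\phi(\lambda_i)+\phi_i\phi(\lambda_i)$. The sum $\sum\phi_i\phi(\lambda_i)$ is even, since linking numbers are symmetric. So $x_L(\phi)\equiv\sum w_i\phi_i$, where $w_i=1+\sum_{j\neq i}\Lk(L_i,L_j)$.

Each vertex of the dual ball agrees with $x_L$ on an open cone, and that cone contains every residue class modulo two. Hence every vertex is congruent to $(w_1,\dots,w_n)$. An odd relation forces all $w_i$ to be even. Finally, $\sum w_i\equiv n$.
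\end{proof}

\begin{lemma}\label{Lem:Corner}
Let $L$ be a non-split link with at least two components, other than the Hopf link. Suppose $x_L$ is linear near an integral class $\phi$ that vanishes on $T_1$. Then
\begin{enumerate}
\item $\Lk(L_1,L_j)=0$ for all $j\neq1$, and
\item $L-L_1$ is not a trivial link.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the piece of the JSJ decomposition of $E(L)$ containing $T_1$. It is hyperbolic, or Seifert fibred over an orbifold with $\chi<0$. By Theorem~\ref{Thm:Add}, $x_L$ is a sum of convex functions, one of which is $\psi\mapsto x_M(\psi|_M)$. This function is therefore linear near $\phi$. We omit the restrictions from the notation.

\textbf{Case 1:} $M$ is Seifert fibred. Let $h\subset T_1$ be a fibre. Then $|\psi(h)|$ is linear near $\phi$, and $\phi(h)=0$. So $h$ is null-homologous in $E(L)$. This gives (1), and $h=\pm\lambda_1$.

The fibration extends over $M(\mu_1)$ with $L_1$ as a regular fibre. If $M(\mu_1)$ were a solid torus, then $L_1$ would be a $(p,q)$-cable of its core with $p\geq2$. The fibre would define the framing $pq\neq0$, contradicting $h=\pm\lambda_1$. Hence $M(\mu_1)$ is irreducible with nonempty incompressible boundary, and so is $E(L-L_1)$. This gives (2).

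\textbf{Case 2:} $M$ is hyperbolic. Let $\psi$ be any integral class with $\psi_1=1$, and let $s$ be the slope on $T_1$ on which it vanishes. A tight surface in $M$ for $k\phi\pm\psi$ has exactly one boundary curve on $T_1$. The component containing this curve has $\chi<0$, so capping it off in $M(s)$ lowers $\chi_-$ by one. For large $k$, linearity gives
\begin{align*}
2k\,x_M(\phi)&=x_M(k\phi+\psi)+x_M(k\phi-\psi)\\
&\geq x_{M(s)}(k\phi+\psi)+x_{M(s)}(k\phi-\psi)+2\ \geq\ 2k\,x_{M(s)}(\phi)+2.
\end{align*}
Thus $x_M(\phi)>0$, and $s$ is the exceptional slope of Theorem~\ref{Thm:Gabai}. If some $\Lk(L_1,L_j)$ were nonzero, varying $\psi_j$ would give infinitely many such slopes. This proves (1), and $s=\lambda_1$.

It follows that $x_{M(\mu_1)}(\phi)=x_M(\phi)>0$. So $M(\mu_1)$ has a prime summand with nonzero norm, which is irreducible with incompressible boundary. Attaching the adjacent components of $E(L)-M$ to it gives a prime summand of $E(L-L_1)$ that is not a solid torus. This gives (2).
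\end{proof}

\begin{theorem}\label{Thm:Not}
For each $n\geq 3$, there is a symmetric rational polytope in $\RR^n$ that is not linearly equivalent to the Thurston ball of any link in $\SS^3$. For $n\neq 4$, the unit ball of $\max(|t_1|,\dots,|t_n|,|t_1+t_2|)$ is an example.
\end{theorem}

\begin{proof}
We work with dual polytopes. Let $P$ be an $n$-dimensional symmetric polytope with an odd relation, and suppose a linear isomorphism identifies it with the dual ball of $L$. By Lemma~\ref{Lem:Parity}, $n$ is even and $L_1$ links some other component. So $\mu_1$ and $\lambda_1$ span a plane $\Pi$.

The non-split part of $L$ containing $L_1$ is not a Hopf link, because $x_L$ is a norm. Apply Lemma~\ref{Lem:Corner} to this part. We find that $x_L$ is not linear near any rational class vanishing on $\Pi$. Equivalently:
\begin{equation}\label{Eqn:Double}
\text{each vertex of } P/\Pi \text{ is the image of at least two vertices of } P.
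\end{equation}

\textbf{Case 1:} $n\neq4$. Let $P$ have the $n+1$ pairs of vertices $\pm e_1,\dots,\pm e_n$ and $\pm(e_1+e_2)$. It has an odd relation, so odd $n$ is excluded. The polytope $P/\Pi$ has at least $n-2$ pairs of vertices. Hence \eqref{Eqn:Double} gives $2(n-2)\leq n+1$, which excludes $n\geq6$.

\textbf{Case 2:} $n=4$. Choose rational points $u_1,\dots,u_p$, with $u_1,\dots,u_4$ a basis, satisfying the following open conditions.
\begin{itemize}
\item The points $\pm u_s$ are the vertices of a polytope $P$, which lies between two round balls centred at the origin whose radii have ratio less than $\sqrt2$.
\item Any three vectors $u_a\pm u_b$, $u_c\pm u_d$, $u_e\pm u_f$ with six distinct indices are linearly independent.
\end{itemize}
A generic perturbation of a fine net on the unit sphere will do. Fractions with even numerator and odd denominator are dense in $\RR$. So we may perturb $u_p$ to a combination of $u_1,\dots,u_4$ with such coefficients, and this creates an odd relation.

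By the first condition $P/\Pi$ is not a parallelogram, so it has at least three pairs of vertices. Then \eqref{Eqn:Double} places three vectors as in the second condition in the plane $\Pi$, a contradiction.
\end{proof}

\section{Absorbing auxiliary components}\label{Sec:Scaffold}

It is easier to prescribe the norm of a link if we may add extra components that surfaces must avoid. This section removes such components at a known cost.

Let $\Lambda$ be a link, and let $\beta\subset E(\Lambda)$ be an arc joining distinct components $A$ and $A'$. Form an oriented band sum $\Lambda_\beta$ along $\beta$, and let $c$ be a small circle around the band. Tie a trefoil in the band where it passes through $c$. Call the result $\Lambda'$ the \emph{knotted band sum}. Its exterior is the union of $M=E(\Lambda_\beta\cup c)$ and a trefoil exterior, glued along the torus of $c$.

A class $\phi$ for $\Lambda$ with the same value on the meridians of $A$ and $A'$ gives a class $\phi'$ for $\Lambda'$, with the same values on meridians. It vanishes on the trefoil exterior.

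\begin{lemma}\label{Lem:Band}
Suppose $\Lambda$ is non-split, and $\phi$ is integral with value $a$ on the meridians of $A$ and $A'$. Then $E(\Lambda')$ is irreducible, and
\[ x_{\Lambda'}(\phi')\geq x_\Lambda(\phi)+|a|. \]
Suppose also that $\phi$ has a tight surface $F$ missing $\beta$, with no boundary on $A'$ if $a=0$. Then equality holds, and $\phi'$ has a tight surface that agrees with $F$ away from the tori of $A$ and $A'$.
\end{lemma}

\begin{proof}
The circle $c$ bounds a twice-punctured disc $D\subset M$. Cutting $M$ along $D$ gives $E(\Lambda)-N(\beta)$. One copy $D_A$ of $D$ is a meridional annulus of $A$ punctured by the end of $\beta$, and the other copy $D_{A'}$ is similar.

No disc in $E(\Lambda)-N(\beta)$ is bounded by a curve of $D_A$ or $D_{A'}$ parallel to $c$. Such a disc would extend to a sphere meeting $\beta$ once, and this sphere would split $\Lambda$. Meridians do not bound discs either. By an innermost disc argument, an essential sphere in $M$ could be replaced by one missing $D$. But such a sphere bounds a ball in $E(\Lambda)$, and the ball misses $\beta$. So $M$ is irreducible, with incompressible boundary. Hence $E(\Lambda')$ is irreducible, and $x_{\Lambda'}(\phi')=x_M(\phi')$ by Theorem~\ref{Thm:Add}.

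Let $S\subset M$ be an incompressible tight surface for $\phi'$. It has no boundary on $c$. Isotope it to meet each of the two meridians in $\bdy D$ in $|a|$ points, necessarily of the same sign, and to meet $D$ in no trivial circle. Then $S\cap D$ consists of $|a|$ arcs joining the two meridians, and of circles parallel to $\bdy D$. Cut $S$ along $D$ to obtain $S_1$, with $\chi(S_1)=\chi(S)+|a|$.

A curve of $\bdy S_1$ that contains one of the arcs crosses a meridian of $A$ or $A'$, always in the same direction. So every curve of $\bdy S_1$ is either essential in $\bdy E(\Lambda)$ or parallel to $c$. It follows that $S_1$ has no disc components. Cap off the curves parallel to $c$. The result is a surface in $E(\Lambda)$ of class $\phi$, with $\chi_-\leq-\chi(S_1)=x_M(\phi')-|a|$. This proves the inequality.

Now take $F$. By an isotopy near the two tori that fixes $\beta$, we may assume $F$ meets each of $D_A$ and $D_{A'}$ in $|a|$ arcs joining the two meridians. Such a family of arcs is unique up to isotopy. So $F$ glues up to a surface in $M$ of class $\phi'$, with Euler characteristic $\chi(F)-|a|$ and coherently oriented boundary.
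\end{proof}

\begin{definition}
A \emph{scaffold} for an $n$-component link $L$ is a nonempty link $K$ disjoint from $L$, and a tree $\Theta\subset E(L\cup K)$ with one leaf on each boundary torus, such that the following hold.
\begin{enumerate}
\item $L\cup K$ is non-split, and each component of $K$ has linking number zero with each component of $L$.
\item For each $\phi\in\ZZ^n$, let $\phi^\circ$ be the class with values $\phi_i$ on the meridians of $L$ and zero on those of $K$. Then $\phi^\circ$ has a tight surface missing $\Theta$.
\end{enumerate}
The \emph{scaffold norm} is $x^\circ(\phi)=x_{L\cup K}(\phi^\circ)$.
\end{definition}

By (1), $\phi^\circ$ vanishes on the tori of $K$, so the surfaces in (2) miss these tori.

\begin{proposition}\label{Prop:Absorb}
Suppose $L$ has a scaffold, and $1\leq r\leq n$. Then there is an $n$-component link $L'\subset\SS^3$ with
\[ x_{L'}(\phi)=x^\circ(\phi)+2(|\phi_1|+\dots+|\phi_r|). \]
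If $r=n$, then $L'-L'_i$ is isotopic to $L-L_i$ for every $i$.
\end{proposition}

\begin{proof}
Join the components of $K$ in a chain by disjoint arcs running close to $\Theta$, and take knotted band sums. By Lemma~\ref{Lem:Band} with $a=0$, this changes neither $x^\circ$ nor the tight surfaces. It also leaves $L$ unchanged. We may therefore assume that $K$ is a knot.

Identify a neighbourhood of $K$ with the solid torus $V$ of Lemma~\ref{Lem:Pattern}, matching the leaves of $\Theta$ and $\Theta_B$. The link $L\cup B$ is non-split. For $\phi\in\ZZ^n$, consider the class with value $\phi_i$ on the meridians of both $L_i$ and $B_i$. It vanishes on $\bdy V$, and it restricts to $\phi^\circ$ outside $V$. By Theorem~\ref{Thm:Add} its norm is $x^\circ(\phi)+\sum_{i\leq r}|\phi_i|$. It has a tight surface missing the tree $\Theta\cup\Theta_B$.

For $i\leq r$, join $L_i$ to $B_i$ by disjoint arcs close to this tree. Let $L'$ be the result of the $r$ knotted band sums, with the trefoils tied outside $V$. By Lemma~\ref{Lem:Band}, the $i$-th band adds exactly $|\phi_i|$ to the norm. This gives the formula.

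Finally, suppose $r=n$, and delete $L'_i$. By Lemma~\ref{Lem:Pattern}(3), the remaining $B_j$ bound disjoint discs in $V$ that miss the bands. Each disc and its band form a disc attached to $L_j$ along an arc. Isotoping across these discs gives $L-L_i$.
\end{proof}

\section{Links with two components}\label{Sec:Two}

\begin{theorem}\label{Thm:Two}
Let $P$ be a symmetric polygon whose vertices lie in $\ZZ^2$ and are congruent modulo two. After a change of basis of $\ZZ^2$, the polygon $2P$ is the dual Thurston ball of a two-component link in $\SS^3$.
\end{theorem}

\begin{proof}
The edge vectors of $P$ lie in $2\ZZ^2$. Hence $P$ is a Minkowski sum of segments $[-v_s,v_s]$, for primitive vectors $v_0,\dots,v_p$ with $p\geq1$, possibly repeated. Choose the basis so that $v_0=(1,0)$. We must realise the norm $2\sum_{s=0}^p|\phi(v_s)|$.

Let $L$ be the Hopf link, so that $E(L)=\TT^2\times[0,1]$ with homology basis $\mu_1,\mu_2$. For $s=1,\dots,p$, place a rod of direction $v_s$ at its own height, passing over the origin of $\TT^2$. Let $X$ be the exterior of these rods. If $\phi$ is integral and all $\phi(v_s)$ are nonzero, then the linear map $\phi$ fibres $X$ over the circle. The fibre is a union of flat annuli with $\sum_{s\geq1}|\phi(v_s)|$ punctures. So $X$ is irreducible with incompressible boundary, and by continuity $x_X(\phi)=\sum_{s\geq1}|\phi(v_s)|$ for all $\phi\in\RR^2$.

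Let $K_s$ be a Whitehead double inside the neighbourhood of the $s$-th rod, and let $K=\bigcup K_s$. Then $E(L\cup K)$ is the union of $X$ and $p$ Whitehead link exteriors. So $L\cup K$ is non-split, and each $K_s$ is null-homologous in $E(L)$. By Theorem~\ref{Thm:Add},
\[ x^\circ(\phi)=2\sum_{s=1}^p|\phi(v_s)|. \]

Take a tree in $X$ close to $\{0\}\times[0,1]$, with a leaf on each boundary torus. Extend it across each Whitehead exterior to $K_s$, missing the once-punctured torus bounded by a meridian of the rod. Call the result $\Theta$. For integral $\phi$, the annuli $\{\phi\equiv1/2\}\times[0,1]$ miss the origin. After an isotopy making the rod neighbourhoods and the tree thin enough, they miss $\Theta$. Fill their punctures with parallel copies of the once-punctured tori, sliding the punctures along each rod without passing the point where $\Theta$ enters. We obtain a tight surface for $\phi^\circ$ missing $\Theta$.

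Thus $(K,\Theta)$ is a scaffold. Proposition~\ref{Prop:Absorb} with $r=1$ gives a link with norm $x^\circ(\phi)+2|\phi_1|$, and $\phi_1=\phi(v_0)$.
\end{proof}

\section{Brunnian links}\label{Sec:Brunnian}

In higher dimensions most norms are not sums of terms $|\phi(v)|$, so disjoint rods no longer suffice. We use blocks as junctions between rods. The goal of this section is the following.

\begin{theorem}\label{Thm:Brunnian}
Let $n\geq 3$, and let $N$ be a norm on $\RR^n$ whose unit ball $Q$ is a rational polytope.
\begin{enumerate}
\item There are positive integers $k_0$ and $m$ such that $kN+m|\cdot|_1$ is the Thurston norm of a Brunnian link for every positive multiple $k$ of $k_0$.
\item The cones over the facets of $Q$ are the Thurston cones of a Brunnian link if and only if each facet of $Q$ lies in a closed coordinate orthant.
\end{enumerate}
\end{theorem}

\subsection{A periodic graph}
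Let $G$ be a finite connected graph with positive edge weights $W_e$, and let $\rho\colon H_1(G;\ZZ)\to\ZZ^n$ be a surjection. Define
\[ \|\phi\|_W=\min_c\sum_eW_e|c(e)|=\max_f\ \phi(\rho(f)). \]
Here $c$ ranges over real cochains representing $\phi\circ\rho$, and $f$ over real cycles with $|f(e)|\leq W_e$ for all $e$. The two expressions agree by linear programming duality. For integral $\phi$ the minimum is attained at an integral cochain, because incidence matrices are totally unimodular; see~\cite{Schrijver}.

\begin{lemma}\label{Lem:Graph}
There are a graph $G_0$, a surjection $\rho$, and positive rational weights $w_e$ such that $\|\cdot\|_w=N$.
\end{lemma}

\begin{proof}
From each opposite pair of vertices of $Q$, choose a primitive integral vector $\psi_j$ in that direction. The hyperplanes $\psi_j\in\ZZ$ cut the dual space into bounded convex cells, on which $\ZZ^n$ acts freely. Let $G_0$ be the quotient of the dual graph, and let $\rho$ be the monodromy of the covering.

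An edge $e$ is dual to a face in one of the tori $H_j=\{\psi_j\in\ZZ\}/\ZZ^n$. Orient it in the direction in which $\psi_j$ increases. Let $\alpha_e$ be the proportion of the area of $H_j$ taken up by this face. This is rational, since the face is a rational polytope. Put $w_e=N(\psi_j)\alpha_e$.

The cochain $c_j$ that equals one on the edges dual to $H_j$, and zero elsewhere, represents $\psi_j\circ\rho$. So $\|\psi_j\|_w\leq N(\psi_j)$. By convexity, $\|\cdot\|_w\leq N$.

Conversely, let $u$ lie in the dual ball of $N$, and put $f_u(e)=\psi_j(u)\alpha_e$. The area of $H_j$ is the Euclidean length of $\psi_j$. Hence $f_u(e)$ is the flux of the constant vector field $u$ through the face, and $f_u$ is a cycle by the divergence theorem. We have $|f_u(e)|\leq w_e$. Also $c_j(f_u)=\psi_j(u)$ for all $j$, so $\rho(f_u)=u$. Therefore $\|\phi\|_w\geq\phi(u)$ for every such $u$, that is, $\|\cdot\|_w\geq N$.
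\end{proof}

\subsection{Rods over a surface}
Attach loops $\ell_1,\dots,\ell_n$ to a vertex $o$ of $G_0$, and set $\rho(\ell_i)=e_i$. Thicken the graph to an oriented surface, with a disc for each vertex and a band for each edge. If the boundary is disconnected, some vertex disc meets two of its components. Join them by a band, corresponding to a new loop on which $\rho$ vanishes. Repeating this, we obtain a graph $G$ and a surface $\Sigma$ with connected boundary.

Fix a spanning tree of $G$. Call an edge \emph{spare} if it is outside the tree and is not one of the $\ell_i$. For each spare edge $a$, define a closed walk $z_a$ based at $o$. It follows the tree to $a$, crosses $a$, returns through the tree, and then runs around the loops $\ell_i$ so that $\rho(z_a)=0$. Let $z_0$ go once around the tree and then along every $z_a$.

Together these walks cross each edge an even number of times. Inserting a backtrack into $z_0$ raises this number by two on any chosen edge. So there are an integer $k_0$ and an odd integer $m_0$ with the following property. For each positive multiple $k$ of $k_0$, we can insert backtracks so that the walks $\ell_i$, $z_a$ and $z_0$ together cross each edge $e$ a positive number $W_e$ of times, with $W_e=kw_e$ on $G_0$ and $W_{\ell_i}=m_0$. Fix such a $k$. Then
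\begin{equation}\label{Eqn:Weights}
\|\phi\|_W=kN(\phi)+m_0|\phi|_1.
\end{equation}

Draw the walks as closed curves on $\Sigma$ in general position, with $W_e$ parallel strands in the band of $e$. In each vertex disc, first extend the strands to arcs $\sigma_1,\sigma_2,\dots$ such that every two of them cross. Then join the free ends as the walks prescribe.

The union of the curves is a 4-valent graph $\Gamma$, which meets each vertex disc in a connected set. Its complementary regions are therefore discs, apart from one collar of $\bdy\Sigma$. Mark one point in each disc region, inside a vertex disc. Lift the curves to disjoint embedded curves $\hat\ell_i$, $\hat z_a$, $\hat z_0$ in $\Sigma\times\SS^1$. Let $X$ be the exterior of these lifts and of the circle fibres over the marked points.

The cell structure dual to $\Gamma$ consists of squares, and the part of $X$ over each square is a copy of $\mathcal B$. So $X$ is made of one block for each vertex of $\Gamma$, glued along one pair of pants $F_\gamma$ for each edge $\gamma$ of $\Gamma$. In particular, $X$ is irreducible with incompressible boundary. For $\phi\in\ZZ^n$, let $\hat\phi$ be the pullback of $\phi\circ\rho$ under $X\to\Sigma\to G$.

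\begin{lemma}\label{Lem:Norm}
We have $x_X(\hat\phi)=\|\phi\|_W$.
\end{lemma}

\begin{proof}
Let $c$ be an integral cochain realising $\|\phi\|_W$. Over the cocore of the band of $e$ lies a vertical annulus with $W_e$ punctures. Taking $|c(e)|$ suitably oriented copies for each $e$ gives a surface $S_c$ dual to $\hat\phi$, with $\chi_-(S_c)=\|\phi\|_W$.

For the lower bound, let $S$ be an incompressible tight surface for $\hat\phi$. The class $\hat\phi$ vanishes on the boundary curves of the $F_\gamma$, so we may take $\bdy S$ disjoint from them. After an isotopy, $S$ meets each $F_\gamma$ in circles that are essential in both surfaces. These circles are parallel to $\bdy F_\gamma$.

Cut $S$ along the circles. No piece is a disc or sphere. In each block, slide the new boundary curves across the pants into $\mathcal A$. The annuli swept out on the two sides of $F_\gamma$ cancel, so the sum of the pieces is still dual to $\hat\phi$. Now apply Lemma~\ref{Lem:Block} in each block and add. We get
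\[ [S]=\sum_\gamma c'(\gamma)[F_\gamma]\quad\text{in } H_2(X,\bdy X),\qquad\text{with}\quad\sum_\gamma|c'(\gamma)|\leq\chi_-(S). \]
The collapsing map $X\to\Gamma$ is injective on first cohomology. Hence the cochain $c'$ represents the pullback of $\phi\circ\rho$ to $\Gamma$.

Let $f$ be a cycle in $G$ with $|f(e)|\leq W_e$. We lift it to a cycle $f'$ in $\Gamma$ with $|f'|\leq1$. Give each strand in the band of $e$ the flow $f(e)/W_e$. In a vertex disc, let $b_s\in[-1,1]$ be the flow entering along $\sigma_s$. The $b_s$ sum to zero; let $b$ be the sum of the positive ones. Whenever $b_s>0>b_t$, send the amount $b_s|b_t|/b$ along $\sigma_s$ to a crossing with $\sigma_t$, and then out along $\sigma_t$. The load on $\sigma_s$ is at most $|b_s|$, as required. Therefore
\[ \phi(\rho(f))=c'(f')\leq\sum_\gamma|c'(\gamma)|\leq\chi_-(S). \]
Maximising over $f$ completes the proof.
\end{proof}

\subsection{Embedding in the 3-sphere}

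\begin{proposition}\label{Prop:Scaffold}
The trivial $n$-component link has a scaffold with $x^\circ=\|\cdot\|_W$.
\end{proposition}

\begin{proof}
In $\Sigma\times\SS^1$, replace the neighbourhood of each marked fibre by a trefoil exterior. Glue its meridian to the fibre and its longitude to a loop around the marked point. Fill $\bdy\Sigma\times\SS^1$ with a solid torus whose meridian is the fibre. Call the resulting closed manifold $Y$.

For each edge $e$ outside the spanning tree, the vertical annulus over its cocore extends to a sphere $Z_e\subset Y$. Cut along these spheres and cap off. The result is the meridional filling of the exterior of a connected sum of trefoils, which is $\SS^3$. So $Y$ is a connected sum of copies of $\SS^1\times\SS^2$, one for each sphere.

The curve $\hat\ell_i$ meets $Z_{\ell_i}$ once and misses the other spheres. The curve $\hat z_a$ meets $Z_a$ once and misses the spheres of the other spare edges. Remove its intersections with the $Z_{\ell_i}$ by tubing those spheres along $\hat z_a$ to parallel copies of $Z_a$. Now each of the curves $\hat\ell_i$, $\hat z_a$ meets its own sphere once and no other. They are therefore the cores of the summands in a connected sum decomposition of $Y$. Integral surgery on all of them gives $\SS^3$, and the cores of the surgery solid tori form a trivial link.

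Let $L_i$ be the core dual to $\hat\ell_i$, so that $L$ is trivial. Let $K$ consist of the cores dual to the $\hat z_a$, the curve $\hat z_0$, and the core of the solid torus filling $\bdy\Sigma\times\SS^1$. Then $E(L\cup K)$ is the union of $X$ and the trefoil exteriors, so $L\cup K$ is non-split.

The meridian of $L_i$ projects to $\ell_i$, so $\hat\phi$ takes the value $\phi_i$ on it. On every other torus of $\bdy X$ the class $\hat\phi$ vanishes, because $\rho(z_a)=\rho(z_0)=0$ and $\bdy\Sigma$ is null-homologous. Hence its extension by zero is $\phi^\circ$. As $\phi^\circ$ vanishes on the longitudes of $K$ for every $\phi$, all linking numbers between $K$ and $L$ are zero. Theorem~\ref{Thm:Add} and Lemma~\ref{Lem:Norm} give $x_{L\cup K}(\phi^\circ)=\|\phi\|_W$.

It remains to find the tree. Every boundary torus of $E(L\cup K)$ meets the part of $X$ lying over the vertex disc of $o$, and this part is connected. Choose $\Theta$ inside it. The surface $S_c$ from Lemma~\ref{Lem:Norm} lies over the bands, so it misses $\Theta$. Its boundary on each $L_i$ is coherently oriented. On each torus of $K$, its boundary consists of parallel curves with algebraic sum zero. Cut that torus along a parallel curve through the leaf of $\Theta$. In the resulting annulus, pair off oppositely oriented curves by nested annuli, and push these slightly into $X$. This preserves $\chi$, and gives a tight surface for $\phi^\circ$ missing $\Theta$.
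\end{proof}

\subsection{The cones of Brunnian links}

\begin{proof}[Proof of Theorem~\ref{Thm:Brunnian}]
Apply Proposition~\ref{Prop:Absorb}, with $r=n$, to the scaffold of Proposition~\ref{Prop:Scaffold}. By~\eqref{Eqn:Weights}, the resulting link has norm $kN+(m_0+2)|\cdot|_1$. It is nontrivial, and deleting any component leaves a trivial link. This proves (1).

If each facet of $Q$ lies in an orthant, then $|\cdot|_1$ is linear on the cone over each facet. So $kN+m|\cdot|_1$ has the same maximal cones of linearity as $N$, and the link from (1) has the required Thurston cones.

Conversely, let $L$ be Brunnian with $n\geq3$ components. It is non-split and its linking numbers vanish. So every class with $\phi_i=0$ vanishes on $T_i$. Since $L-L_i$ is trivial, Lemma~\ref{Lem:Corner} shows that $x_L$ is not linear near any rational class with $\phi_i=0$. Hence the interior of each Thurston cone misses every coordinate hyperplane, and the cone lies in a closed orthant.
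\end{proof}

\end{document}
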